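\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[onehalfspacing]{setspace}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Unraveling by Trial and Error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far backward induction can get among agents who learn from experience. Two populations play a centipede game. A revising agent tries each strategy $\kappa$ times against random opponents and adopts the one that did best. We prove that $\kappa$ trials unravel at most $\kappa+O(1)$ nodes. For every length of the game, every tie-breaking rule and every initial state other than the backward-induction state, play eventually stays within this distance of the end, apart from an exponentially decaying tail. As a bound for all lengths, this is tight up to the additive constant. The proof rests on a feedback loop in which rare precedents in each population generate more precedents in the other.
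\end{abstract}

\section{Introduction}

Backward induction says that cooperation cannot survive a known deadline. Two partners who would both gain from prolonging their relationship will each want to quit just before the other does, and so the relationship never starts. Rosenthal's (1981) centipede game is the standard illustration. The argument takes no notice of how distant the deadline is. People do not behave as it predicts: McKelvey and Palfrey (1992) found that subjects seldom stop at the first opportunity.

A common defense of the prediction is that experience can stand in for reasoning. Players who are repeatedly let down near the end learn to stop a little earlier, their partners adapt, and the game unravels one node at a time. Ponti (2000) proves that this happens under monotonic selection dynamics, which respond to exact expected payoffs. However, actual experience consists of finitely many episodes. How much unraveling can a given amount of it produce?

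The natural framework for this question is due to Osborne and Rubinstein (1998) and Sethi (2000). An agent tries each of his strategies $\kappa$ times and adopts the one with the highest total payoff. Sandholm, Izquierdo and Izquierdo (2019) call the resulting population process the \textit{best experienced payoff dynamic}, and apply it to the centipede game. Theirs is the closest work to this paper.

The two extremes are well studied. With a single trial, Osborne and Rubinstein show that immediate stopping becomes rare in equilibrium as the game grows long, and Sandholm et al.\ find play concentrated on the last few nodes. When the game is fixed and $\kappa\rightarrow\infty$, rest points approach Nash equilibria, in which the game stops at once. For intermediate $\kappa$, Sandholm et al.\ determine when the backward-induction state is locally stable, and they explore the rest of the state space by computation, finding cycles when trials are numerous. This leaves open where play goes in a long game with several trials. Local instability does not tell us: Trajectories could return close to the unstable state, or settle halfway down the tree. To our knowledge, no bound on long-run unraveling that is independent of the game's length was known for any $\kappa\geq2$.

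We provide such a bound for all $\kappa$ at once. There is an absolute constant $C$ such that in the long run, players stop on average at most $\kappa+C$ nodes from the end. The share of matches that end $v$ nodes earlier than this decays exponentially in $v$. The bound holds at all late dates, whether play converges or cycles. A benchmark with short games shows that it cannot be improved, except for the value of $C$. Thus, the number of trials that backward induction requires is the number of decision nodes, up to an additive constant.

Our approach has a parallel in Eliaz and Spiegler's (2026) model of whataboutism. There, an agent can justify his conduct with a single precedent, sampled from the rival camp's behavior in a context that ranks high enough on an ordered scale. Each camp's conduct therefore feeds back into the other's, and a breakdown of norms is unstable when this loop amplifies small departures from it. We find a loop of this kind in the centipede game. The scale is distance from the end, and a precedent is an encounter with a rival who continues about $\kappa$ nodes beyond the prevailing stopping point. One such encounter pays for a whole sample of disappointments.

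The observation that one lucky draw can upset a pure rest point is also central to Sethi (2000), Sandholm et al.\ (2020), and Arigapudi, Heller and Milchtaich (2021). What we add is a version of the loop that operates far from any rest point, along with a proof that the dynamic supplies enough precedents to start it. Our way of accumulating growth rates over time is familiar from the theory of ecological persistence (Hofbauer (1981)).

\section{A Model}

Two players alternate in choosing whether to \textit{stop} or \textit{pass}, at $d\geq2$ decision nodes. Both start with a payoff of zero. A pass costs the mover $1$ and gives the other player $3$. The game ends when someone stops, or after the last pass. This is the specification in Sandholm et al.\ (2019).

We number the nodes backward. The first decision node is $K=d+1$, the last one is $2$, and node $1$ is the outcome in which nobody stops. One player owns the even numbers in $\{0,\ldots,K\}$ and the other owns the odd ones. A strategy is a \textit{label} $k$ that the player owns. A label $k\geq2$ means stopping for the first time at node $k$, while the labels $0$ and $1$ mean never stopping. A match between $k$ and $l$ ends at node $\max\{k,l\}$. Up to a player-specific constant, the payoff from $k$ against $l$ is $-c(k,l)$, where the \textit{cost} is
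\[
c(k,l)=\begin{cases}k & \text{if }l<k\\ l+2 & \text{if }l>k\end{cases}
\]
We will use three properties of this function. For any labels $j<k$ of one player and $l$ of the other,
\begin{align}
& k\leq c(k,l)\leq\max\{k,l+2\}\label{c1}\\
& c(k,l)\geq l+2-\mathbf{1}\{l=k-1\}\label{c2}\\
& c(j,l)\leq c(k,l)+1\label{c3}
\end{align}
The first two hold for every label $k$ by inspection, and they imply the third. By (\ref{c1}), never stopping costs at most $l+2$ against $l$.

Each role is filled by a continuum of agents. Population $i\in\{0,1\}$ owns the labels of parity $i$, and its rival is denoted $-i$. Let $p_{i}$ be the distribution of labels in population $i$. Let $X_{i}$ be a draw from $p_{i}$, and let $m_{i}=\E X_{i}$.

A revising member of population $i$ tests each of his labels $k$ on its own \textit{sample} of $\kappa\geq1$ draws from $p_{-i}$. All draws are independent. Let $S_{k}$ be the total cost of $k$ on its sample. The agent adopts a label $I_{i}$ that minimizes $S_{k}$. Ties are resolved by an arbitrary fixed rule, which assigns a lottery over the minimizers to each possible set of minimizers. If $q_{i}$ denotes the distribution of $I_{i}$, the state $(p_{0},p_{1})$ evolves according to
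\begin{equation}
\dot{p}_{i}=q_{i}-p_{i}\qquad i=0,1\label{dyn}
\end{equation}
The right-hand side is a polynomial in the state, so each initial state has a unique trajectory. In the \textit{backward-induction state}, all agents use the labels $K$ and $K-1$.\bigskip

\noindent\textit{Measuring unraveling}

\noindent We refer to $m=(m_{0}+m_{1})/2$ as the \textit{depth} of a state. It is $\frac{1}{2}$ when nobody ever stops, and it attains its maximum $K-\frac{1}{2}$ in the backward-induction state. We also track
\[
z_{v}=\Pr(\max\{X_{0},X_{1}\}\geq v)
\]
where $X_{0}$ and $X_{1}$ are independent. This is the share of matches that end at a node numbered $v$ or higher.\bigskip

\noindent\textit{The role of tie-breaking}

\noindent Ties are common, because labels that are preempted by the same opponents have the same cost. Osborne and Rubinstein (1998) break ties uniformly. The baseline rule in Sandholm et al.\ (2019) selects the earliest stop, which makes the backward-induction state a rest point. Our main result covers both.

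\section{A Benchmark}

Consider first a game that is short relative to the agents' experience. The following result belongs to the local analysis in Sandholm et al.\ (2019). We include a proof because it identifies the role of $\kappa$.

\begin{proposition}
\label{benchmark}Suppose that $d<\kappa$ and ties are resolved in favor of the earliest stop. Then, the backward-induction state is asymptotically stable.
\end{proposition}

\noindent\textbf{Proof.} Let $\alpha$ be the share of first movers who do not use $K$, and let $\beta$ be the share of second movers who do not use $K-1$.\medskip

\noindent\textbf{Step 1.} $\dot{\alpha}\leq K\kappa^{2}\beta^{2}-\alpha$ \textit{and} $\dot{\beta}\leq K\kappa\alpha-\beta$.

\noindent The label $K$ always has a total cost of $\kappa K$. If the sample of another first-mover label has at most one draw different from $K-1$, that label costs at least $(\kappa-1)(K+1)+1\geq\kappa K$, since $\kappa\geq K$. Hence, a first mover abandons $K$ only if some sample has two such draws. A second mover whose draws all equal $K$ finds all his labels tied, and selects $K-1$. Both inequalities follow from the union bound. $\square$\medskip

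\noindent\textbf{Step 2.} \textit{The function }$V=\alpha+\beta/(2K\kappa)$\textit{ decays exponentially once it is small.}

\noindent By Step 1, $\dot{V}\leq-V/2-\beta/(4K\kappa)+K\kappa^{2}\beta^{2}$. This is at most $-V/2$ whenever $\beta\leq1/(4K^{2}\kappa^{3})$. $\blacksquare$\bigskip

Taking $d=\kappa-1$ (with $\kappa\geq3$), we see that the depth converges to $\kappa-\frac{1}{2}$ from an open set of initial states. The reason is that a single encounter with a cooperative rival cannot make up for $\kappa-1$ failed attempts, because the game is too short to offer a large enough prize.

\section{Analysis: Long Games}

We now allow $d$ to be arbitrary. It helps to see first how the benchmark calculation changes when there is more room below the prevailing stopping point.\bigskip

\noindent\textit{An example with rare precedents}

\noindent Suppose that almost all rivals use some label $l<K$, while a tiny share $a$ use labels no higher than $x<l$. Ordinarily, the winning label is $l+1$, at a total cost of $\kappa(l+1)$. Now suppose that the sample of some label $j\leq x$ includes one of the rare rivals. Its total cost is then at most $(\kappa-1)(l+2)+x+2$, and so it wins if $l-x>\kappa$. There are about $x/2$ such labels, and each is tried $\kappa$ times. Therefore, they are adopted with probability of order $\kappa xa$. Their adopters, in turn, serve as precedents for the other population.

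Two difficulties separate this example from a proof. First, the rivals need not be concentrated on one label, and noise in the other draws may swamp the value of a precedent. Second, precedents may become arbitrarily rare while play lingers at a moderate depth, such that they cannot multiply fast enough when unraveling resumes.

\subsection{The Main Result}

\begin{definition}
A trajectory of (\ref{dyn}) is trivial if it stays at the backward-induction state at all times.
\end{definition}

\begin{proposition}
\label{main}There is an absolute constant $C$ with the following property. For every $\kappa\geq1$, every $d\geq2$ and every tie-breaking rule, each non-trivial trajectory satisfies: (i) $\limsup_{t\rightarrow\infty}m(t)\leq\kappa+C$; and (ii) $\limsup_{t\rightarrow\infty}z_{\kappa+C+v}(t)\leq e^{-v/104}$ for every $v\geq0$.
\end{proposition}

\noindent\textbf{Proof.} We use five steps and four lemmas. Each lemma concerns a single revision by a member of population $i$. Within the lemmas, we write $I$ for $I_{i}$ and $X$ for $X_{-i}$, and an \textit{own} label is a label of population $i$.

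The only outside result we need is Theorem 1 in Feige (2006): If $Y_{1},\ldots,Y_{n}$ are independent non-negative random variables with means at most $1$, and $Y$ is their sum, then for every $\delta>0$,
\[
\Pr(Y<\E Y+\delta)\geq\min\left\{\frac{\delta}{1+\delta},\frac{1}{13}\right\}
\]

\begin{lemma}
\label{tail}We always have $\E I\leq m_{-i}+2$. Moreover, if $y\geq1$ and $m_{-i}+2\leq b\leq\kappa+y$, then for every $u\geq4$,
\[
\Pr(I\geq b+u)\leq\exp\left(-\frac{u}{104}\min\left\{1,\frac{u}{4y}\right\}\right)
\]
If in addition $y\geq3600$, then $\E(I-b)^{+}\leq20\sqrt{y}$.
\end{lemma}

\noindent\textbf{Proof.} By (\ref{c1}), $\kappa I\leq S_{I}\leq S_{k}$ for every own label $k$. Taking $k$ to be the never-stop label gives the first claim.

For the second claim, we may assume $b+u\leq K$. There are then at least $u/8$ own labels $k\leq u/2$. Such a label, with sample $X^{1},\ldots,X^{\kappa}$, satisfies $S_{k}\leq\kappa u/2+\sum_{r}(X^{r}+2)$. Apply Feige's inequality to the variables $(X^{r}+2)/b$, with $\delta=\kappa u/(2b)$. Since $b\leq2\kappa y$, we have $\delta\geq u/(4y)$. Thus,
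\[
\Pr(S_{k}<\kappa(b+u))\geq\frac{1}{13}\min\left\{1,\frac{u}{4y}\right\}
\]
These events are independent across $k$, and $I\geq b+u$ requires all of them to fail. This proves the tail bound. Integrating it,
\[
\E(I-b)^{+}\leq4+\int_{0}^{\infty}\left(e^{-u/104}+e^{-u^{2}/(416y)}\right)du\leq108+18.1\sqrt{y}
\]
which is at most $20\sqrt{y}$ when $y\geq3600$. $\square$\bigskip

Fix a non-trivial trajectory, and define
\[
L=\limsup_{t\rightarrow\infty}m(t)\qquad B=L+4\qquad y=B-\kappa
\]
We will obtain a contradiction from the assumption that $y\geq y_{0}$, where $y_{0}$ is a large absolute constant. All requirements on $y_{0}$ below are independent of $\kappa$, $d$, the tie-breaking rule and the trajectory. Set
\[
w=\sqrt{y}\qquad h=625w\qquad x=y-h-2
\]
Say that a time $t$ is \textit{deep} if $m(t)\geq L-40w$. Say that it is \textit{steady} if it is deep and $\dot{m}(t)\geq-6$.\bigskip

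\noindent\textbf{Step 1.} \textit{We have }$\dot{m}\leq2$\textit{ at all times. In addition, there is }$t_{\ast}$\textit{ such that for all }$t\geq t_{\ast}$\textit{ and both }$i$\textit{: (a) }$m_{i}\leq B-2$\textit{; (b) }$\Pr(|X_{i}-B|\leq h)\geq\frac{4}{5}$\textit{ if }$t$\textit{ is deep; and (c) }$\Pr(|I_{i}-B|\leq h)\geq\frac{4}{5}$\textit{ if }$t$\textit{ is steady.}

\noindent By (\ref{dyn}) and Lemma \ref{tail},
\[
\dot{m}_{i}=\E I_{i}-m_{i}\leq m_{-i}+2-m_{i}=2(m+1-m_{i})
\]
Averaging over $i$ gives $\dot{m}\leq2$. The same inequality implies $\limsup m_{i}\leq L+1$, and hence (a). Once (a) holds, Lemma \ref{tail} gives $\E I_{i}\leq B$ and $\E(I_{i}-B)^{+}\leq20w$. By (\ref{dyn}), we then have $\E(X_{i}-B)^{+}\leq21w$ at all sufficiently late times. Choose $t_{\ast}$ accordingly.

At a deep time, $m_{i}=2m-m_{-i}\geq B-80w-6\geq B-81w$. At a steady time,
\[
\E I_{i}=2(m+\dot{m})-\E I_{-i}\geq B-80w-20\geq B-81w
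\]
Every random variable $Y$ with a finite mean satisfies $\E|Y-B|=2\E(Y-B)^{+}+B-\E Y$. Therefore, $\E|X_{i}-B|\leq125w$ at deep times, and $\E|I_{i}-B|\leq125w$ at steady times. Markov's inequality yields (b) and (c). $\square$\bigskip

The next lemma extends the example to any state in which \textit{choices} are concentrated. It places no other restriction on the distribution of rivals.

\begin{lemma}
\label{loop}Let $J$ be the set of own labels that are at most $x$. Let $W$ be a set of own labels that all exceed $x+\kappa+1$. Suppose $\Pr(I\in W)\geq\frac{4}{5}$ and $|J|\geq8|W|$. Then,
\[
\Pr(I\leq x)\geq\frac{\kappa|J|}{32|W|}\Pr(X\leq x)
\]
\end{lemma}

\noindent\textbf{Proof.} Call a draw a \textit{precedent} if it is at most $x$, and let $a=\Pr(X\leq x)$. Let $R=\min_{k>x}S_{k}$, and let $s$ be a median of $R$. The event $\{I\in W,\ R\leq s\}$ has probability at least $\frac{1}{4}$, and on this event $S_{I}\leq s$. Hence, there is $k\in W$ such that
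\[
\pi:=\Pr(S_{k}\leq s)\geq\frac{1}{4|W|}
\]

Call a list of $\kappa-1$ draws \textit{cheap} if its total cost to $k$ is at most $s-k$. Every draw costs $k$ at least $k$. Therefore, if a sample costs $k$ at most $s$, deleting any one of its draws leaves a cheap list. Now fix $j\in J$. By (\ref{c1}) and (\ref{c3}), a sample that consists of a cheap list and a precedent costs $j$ at most
\[
(s-k)+(\kappa-1)+(x+2)<s
\]

There are two cases. Suppose first that the samples that cost $k$ at most $s$ and contain a precedent have probability at least $\pi/2$. Each of them costs $j$ less than $s$, and so $\Pr(S_{j}<s)\geq\pi/2$. Otherwise, the samples that cost $k$ at most $s$ and contain no precedent have probability at least $\pi/2$. Then, with probability at least $\pi/2$, a list of $\kappa-1$ draws is cheap and free of precedents. Inserting a precedent in each of the $\kappa$ possible positions yields disjoint events, and so $\Pr(S_{j}<s)\geq\kappa a\pi/2$. In both cases,
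\[
\Pr(S_{j}<s)\geq\frac{\min\{1,\kappa a\}}{8|W|}
\]

The variables $(S_{j})_{j\in J}$ and $R$ are independent, and $I\leq x$ whenever $S_{j}<s\leq R$ for some $j\in J$. Using $1-e^{-u}\geq\frac{1}{2}\min\{1,u\}$ and $|J|\geq8|W|$, we obtain
\[
\Pr(I\leq x)\geq\frac{1}{4}\min\left\{1,\frac{\kappa|J|a}{8|W|}\right\}
\]
The left-hand side is at most $\frac{1}{5}$, so the minimum equals its second argument. $\square$\bigskip

Let $A=\Pr(X_{0}\leq x)+\Pr(X_{1}\leq x)$ be the combined share of precedents in the two populations. Let $G=\kappa w/10^{5}$, and take $y_{0}$ large enough that $G\geq4$.\bigskip

\noindent\textbf{Step 2.} \textit{We have }$\dot{A}\geq-A$\textit{ at all times, and }$\dot{A}\geq(G-1)A$\textit{ at steady times }$t\geq t_{\ast}$\textit{.}

\noindent The first inequality is immediate from (\ref{dyn}). For the second, let $W$ consist of population $i$'s labels in $[B-h,B+h]$. All of them are at least $B-h=x+\kappa+2$, and $|W|\leq626w$. For large $y_{0}$, we have $|J|\geq(x-1)/2\geq y/4\geq8|W|$. By Step 1(c) and Lemma \ref{loop},
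\[
\Pr(I_{i}\leq x)\geq G\cdot\Pr(X_{-i}\leq x)\qquad i=0,1
\]
Adding these two inequalities and using (\ref{dyn}) gives the result. $\square$\bigskip

It remains to explain where precedents come from. The next two lemmas show that diversity in one population creates them in the other, and that diversity cannot be absent for long.

\begin{lemma}
\label{seed}Let $x\geq1$ and $\eta>0$. Suppose that some rival label $l$ satisfies $\eta\leq\Pr(X\leq l)\leq1-\eta$, and that there are at most $n$ own labels in $(x,l+1]$. Then,
\[
\Pr(I\leq x)\geq\frac{1}{2}\,\eta^{\kappa(1+10/\eta)}\left(\frac{\eta}{4}\right)^{n}
\]
\end{lemma}

\noindent\textbf{Proof.} For a sample $X^{1},\ldots,X^{\kappa}$, let $Z=\sum_{r}\min\{X^{r},l\}$. Let $\sigma$ be a median of $Z$, and note that $\sigma\leq\kappa l$. The distribution of $X$ conditional on $X\leq l$ is stochastically dominated by that of $\min\{X,l\}$. Hence, the never-stop label costs at most $\sigma+2\kappa$ with probability at least $\eta^{\kappa}/2$. If this occurs, and $S_{k}>\sigma+2\kappa$ for every own label $k>x$, then $I\leq x$. By independence, it suffices to bound the probability of each of the latter events separately.

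If $k\geq l+3$, the event is certain, because $S_{k}\geq\kappa(l+3)$.

Next, suppose $k\leq l+1$ and $\Pr(X=k-1)>\eta/10$. There are at most $10/\eta$ such labels. With probability at least $\eta^{\kappa}$, all of $k$'s draws exceed $l$, and then $S_{k}\geq\kappa(l+4)$.

Finally, suppose $k\leq l+1$ and $\Pr(X=k-1)\leq\eta/10$. Let $N$ count the draws in $k$'s sample that exceed $l$, and let $N^{\prime}$ count those that equal $k-1$. By (\ref{c2}),
\[
S_{k}\geq Z+2\kappa+2N-N^{\prime}
\]
Condition on $X^{1}>l$, which has probability at least $\eta$. This can only raise $Z$, so $Z\geq\sigma$ still has probability at least $\frac{1}{2}$. For $2N-N^{\prime}\leq0$ to hold, the remaining draws must include at least one of the two counted kinds, and at least half of those draws must equal $k-1$. Given their number, the expected fraction that equal $k-1$ is at most $\frac{1}{11}$. By Markov's inequality, $2N-N^{\prime}\leq0$ has conditional probability at most $\frac{2}{11}$. Therefore, $\Pr(S_{k}>\sigma+2\kappa)\geq\eta(\frac{1}{2}-\frac{2}{11})\geq\eta/4$. $\square$\bigskip

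\begin{lemma}
\label{move}Suppose $\Pr(X=l)\geq1-\gamma$ for some $l<K$. If $k\neq l+1$ is an own label and $\gamma(|k-l-1|+1)\leq\frac{1}{10}$, then $\Pr(I=k)\leq\frac{3}{5}$.
\end{lemma}

\noindent\textbf{Proof.} Let $D=|k-l-1|$. The difference $c(l+1,X)-c(k,X)$ is at most $-1$ when $X=l$, and at most $D$ otherwise. Let $\tilde{S}_{k}$ be the cost that $k$ would incur on the sample of $l+1$. Then, $S_{l+1}<\tilde{S}_{k}$ unless at least $\kappa/(D+1)$ draws in that sample differ from $l$. By Markov's inequality, this exception has probability at most $\frac{1}{10}$. Since $\tilde{S}_{k}$ and $S_{k}$ are independent and identically distributed, $\Pr(\tilde{S}_{k}\leq S_{k})\geq\frac{1}{2}$. Hence, $\Pr(S_{l+1}<S_{k})\geq\frac{2}{5}$. $\square$\bigskip

Lemma \ref{move} has the following consequence, which we denote $(\ast)$. Suppose that labels $k<l$ of different populations each have a share of at least $1-\gamma$, where $\gamma(l-k+2)\leq\frac{1}{10}$, and that each is adopted with probability above $\frac{3}{5}$. Then, $(k,l)=(K-1,K)$. Indeed, since $k<K$, the lemma forces $l=k+1$. If $l<K$, it would also force $k=l+1$, which is impossible.\bigskip

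\noindent\textbf{Step 3.} \textit{There are arbitrarily late times that are not deep.}

\noindent We first show that $A$ is eventually positive. If each population used a single label at all times, the state would be constant by continuity. Both labels would then be adopted with probability one, and $(\ast)$ with $\gamma=0$ would make the trajectory trivial. Thus, at some time, some population uses more than one label. By Lemma \ref{seed}, its rival then adopts labels up to $x$ with positive probability. It follows from (\ref{dyn}) that $A>0$ at all later times.

Now suppose that all times after some $t_{0}\geq t_{\ast}$ are deep. We may assume $A(t_{0})>0$. The function $2-\dot{m}$ is non-negative, and its integral over $[t_{0},t_{0}+T]$ is at most $2T+K$. It exceeds $8$ at every time in this interval that is not steady. Hence, such times have measure at most $T/4+K/8$. By Step 2,
\[
\log A(t_{0}+T)\geq\log A(t_{0})+G\left(\frac{3T}{4}-\frac{K}{8}\right)-T
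\]
The right-hand side diverges as $T\rightarrow\infty$, whereas $A\leq2$. $\square$\bigskip

By Step 3 and the definition of $L$, there is an interval $[t_{0},t_{1}]$ of deep times such that $t_{0}\geq t_{\ast}$, $m(t_{0})=L-40w$ and $m(t_{1})\geq L-1$. Since $\dot{m}\leq2$, its length $T$ is at least $19w$.\bigskip

\noindent\textbf{Step 4.} \textit{There is an absolute constant }$C_{1}$\textit{ such that }$\log A(t_{0}+2)\geq-C_{1}\kappa w\log w$\textit{.}

\noindent Let $\gamma=1/(30h)$. We claim that at some $t^{\prime}\in[t_{0},t_{0}+1]$, there is a population in which no label has a share above $1-\gamma$.

Suppose not. By continuity, there are fixed labels $k<l$, one from each population, whose shares exceed $1-\gamma$ throughout this unit interval. By Step 1(b), both lie in $[B-h,B+h]$, and so $\gamma(l-k+2)\leq\frac{1}{10}$. Integrating (\ref{dyn}) shows that each of them is adopted with an average probability of at least $1-2\gamma$ over the interval. Hence, at some time $t$ in the interval, the two adoption probabilities add up to more than $\frac{8}{5}$, and so each exceeds $\frac{3}{5}$. By $(\ast)$, the labels are $K-1$ and $K$.

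Apply Lemma \ref{tail} at time $t$ with $b=m_{-i}+2$. It gives $\E(I_{i}-m_{-i}-2)^{+}\leq20w$. Therefore, a label that population $i$ adopts with probability above $\frac{3}{5}$ is at most $m_{-i}+2+34w$. Averaging over the two populations, and using $m(t)\leq m(t_{0})+2$, we obtain
\[
K-\tfrac{1}{2}\leq m(t)+2+34w\leq L+4-6w<L
\]
This is impossible, because the depth never exceeds $K-\frac{1}{2}$. The claim follows.

Let $-i$ be the population given by the claim. By (\ref{dyn}), the share of agents who do \textit{not} use a given label decays at a rate of at most $1$. Hence, throughout $[t^{\prime},t^{\prime}+1]$, no label of $-i$ has a share above $1-\gamma/3$. Set $\eta=\gamma/6=1/(180h)$. At each time in this interval, let $l$ be the lowest label of $-i$ for which $\Pr(X_{-i}\leq l)\geq\eta$. Then,
\[
\Pr(X_{-i}\leq l)\leq\eta+1-\gamma/3=1-\eta
\]
By Step 1(b), $l\leq B+h$. Population $i$ thus has at most $\kappa+2h+3\leq3\kappa h$ labels in $(x,l+1]$. By Lemma \ref{seed}, throughout $[t^{\prime},t^{\prime}+1]$,
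\[
\Pr(I_{i}\leq x)\geq\rho:=\frac{1}{2}\,\eta^{\kappa(1+1800h)}\left(\frac{\eta}{4}\right)^{3\kappa h}
\]
Integrating (\ref{dyn}) gives $A(t_{0}+2)\geq e^{-2}\rho$. Since $h=625w$, this is a bound of the stated form. $\square$\bigskip

\noindent\textbf{Step 5.} \textit{We have }$y<y_{0}$\textit{, and (i) and (ii) hold with }$C=5y_{0}$\textit{.}

\noindent Since $m(t_{1})\geq m(t_{0})$, the integral of $2-\dot{m}$ over $[t_{0},t_{1}]$ is at most $2T$. As in Step 3, the times in this interval that are not steady have measure at most $T/4$. Therefore, the steady times in $[t_{0}+2,t_{1}]$ have measure at least $3T/4-2\geq T/2$. By Steps 2 and 4, together with $G\geq4$ and $T\geq19w$,
\[
\log A(t_{1})\geq-C_{1}\kappa w\log w+\frac{GT}{2}-T\geq\kappa w\left(\frac{4w}{10^{5}}-C_{1}\log w\right)
\]
When $y_{0}$ is large enough, the right-hand side exceeds $\log2$ for every $\kappa\geq1$. This contradicts $A\leq2$. We conclude that $L+4<\kappa+y_{0}$, which proves (i).

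The inequality $\limsup m_{i}\leq L+1$ in Step 1 did not use any assumption on $y$. Thus, at all late times, Lemma \ref{tail} applies with $y_{0}$ in place of $y$ and with $b=\kappa+y_{0}$. Taking $u=4y_{0}+v$,
\[
\Pr(I_{i}\geq\kappa+5y_{0}+v)\leq e^{-(4y_{0}+v)/104}\leq\tfrac{1}{2}e^{-v/104}
\]
By (\ref{dyn}), the same bound holds for the limit superior of $\Pr(X_{i}\geq\kappa+5y_{0}+v)$. Adding over the two populations proves (ii). $\blacksquare$\bigskip

The proof describes a race. Unraveling has a speed limit of two nodes per unit of time, so the last stretch on the way to the depth $L$ takes a time of order at least $\sqrt{y}$. During that stretch, precedents multiply at a rate of order $\kappa\sqrt{y}$. Their initial share may be minuscule, but its logarithm is only of order $-\kappa\sqrt{y}\log y$. The factor $\kappa$ appears on both sides of this comparison, which is why the excess depth $y$ is bounded by a constant that does not depend on $\kappa$.\bigskip

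\noindent\textit{Tightness}

\noindent By Proposition \ref{benchmark}, part (i) would be false for any $C<-\frac{1}{2}$. Therefore, the supremum of long-run depth over all lengths, tie-breaking rules and non-trivial trajectories is $\kappa+O(1)$. We have made no attempt to economize on $C$, and the value that the proof delivers is far too large to be informative about games of laboratory size. Nor do we claim that the bound is attained when $d$ is much larger than $\kappa$.

\subsection{Equilibrium Play and the Gains from Cooperation}

The rest points of (\ref{dyn}) under uniform tie-breaking are the $S(\kappa)$ equilibria of Osborne and Rubinstein (1998). Under this rule, the backward-induction state is not a rest point when $d\geq2$, because a second mover who never gets to move randomizes over all his labels. Applying Proposition \ref{main} to constant trajectories, we obtain the following.

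\begin{remark}
In every $S(\kappa)$ equilibrium of a centipede game with $d\geq\kappa+C$, the first mover stops immediately with probability at most $e^{-(d+1-\kappa-C)/104}$.
\end{remark}

The proposition also identifies the amount of experience that backward induction needs. Since the depth of the backward-induction state is $d+\frac{1}{2}$, part (i) complements the benchmark.

\begin{remark}
If $\kappa\leq d-C$, the backward-induction state is not a limit point of any non-trivial trajectory. If $\kappa>d$ and ties favor the earliest stop, it attracts all nearby trajectories.
\end{remark}

Finally, consider welfare. A match that ends at node $k$ generates a joint payoff of $2(K-k)$, out of a maximum of $2d$. By integrating part (ii) over $v$, the limit superior of the expected final node is at most $\kappa+C+104$.

\begin{remark}
Along every non-trivial trajectory, the limit inferior of the realized fraction of the maximal joint payoff is at least $1-(\kappa+C+104)/d$.
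\end{remark}

Thus, play is asymptotically efficient whenever $\kappa/d\rightarrow0$, even if the number of trials grows without bound. Any cycles that the dynamic exhibits are confined, up to the exponential tail, to the last $\kappa+C$ nodes.

\section{Conclusion}

Experience can substitute for backward-induction reasoning only at a fixed rate of exchange: It takes about one trial of each strategy to unravel one node. Beyond that point, a single sampled precedent outweighs the rest of an agent's evidence, and the two populations supply each other with such precedents faster than unraveling can proceed. This resembles the cross-group feedback that Eliaz and Spiegler (2026) use to select among norms of public discourse. Here, the feedback restricts the long-run behavior of a dynamic that need not converge.

Two questions remain. We have not characterized the motion within the last $\kappa+C$ nodes. In addition, the rate of exchange reflects the linear payoffs of the standard game. When stakes grow geometrically, one precedent is worth much more, and we would expect the same number of trials to unravel far fewer nodes.

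\end{document}
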